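\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Ztwo}{{\mathbb{Z}/2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
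\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\Bdi}{\mathrm{B}^{\mathrm{di}}}
\newcommand{\Bdrep}{\mathrm{B}^{\mathrm{drep}}}
\newcommand{\Ndi}{\mathrm{N}^{\mathrm{di}}}
\newcommand{\Ndrep}{\mathrm{N}^{\mathrm{drep}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\Blow}{\mathrm{Bl}}
\newcommand{\Normal}{\mathrm{N}}
\newcommand{\Th}{\mathrm{Th}}

\begin{document}

\title[$(\P^n,\P^{n-1})$-invariance of THR]{A short proof of the $(\P^n,\P^{n-1})$-invariance of real topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that $\THR$ of log schemes with involutions is $(\P^n,\P^{n-1})$-invariant.
The point is that a logarithmic divisor at infinity truncates the grading by total degree.
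We derive the blow-up squares and the Gysin sequences for $\THR$ and $\TCR$ from the same observation, without logarithmic motives.
We also correct the comparison between $\THR$ of a log ring and $\THR$ of its log scheme.
\end{abstract}
\maketitle

\section{Introduction}

Real topological Hochschild homology $\THR$ is a $\Ztwo$-equivariant refinement of $\THH$.
It was introduced by Hesselholt and Madsen \cite{HM}, developed by Dotto, Moi, Patchkoria, and Reeh \cite{DMPR}, and extended to schemes with involutions by Hornbostel and Park \cite{HP}.
Its real cyclotomic structure, in the form given by Quigley and Shah \cite{QS}, yields real topological cyclic homology $\TCR$.

\medskip

These theories are not $\A^1$-invariant.
In the logarithmic motivic homotopy theory of Binda, Park, and {\O}stv{\ae}r \cite{logDM}, \cite{logSH}, the role of $\A^1$ is played by $(\P^n,\P^{n-1})$, the projective space with the log structure of the hyperplane at infinity.
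They showed that Rognes' logarithmic $\THH$ \cite{Rog} is invariant under products with these log schemes \cite[Theorem 8.4.4]{logSH}.
Park \cite{Par} defined $\THR$ of log schemes with involutions and built a motivic spectrum representing it.
His construction rests on the following result, which is \cite[Theorem 6.3]{Par} when $X$ is noetherian and fs.

\begin{thm}[Theorem \ref{main}]
\label{intro.1}
For every separated fine log scheme $X$ with involution and every $n\geq 1$, the map
\[
\THR(X)\to \THR(X\times (\P^n,\P^{n-1}))
\]
is an equivalence of $\Ztwo$-spectra.
It is an equivalence of real cyclotomic spectra whenever these structures are defined, see \S\ref{cyc}.
\end{thm}

Park decomposes an $(n+1)$-cube according to weights in $\Z^n$, identifies each entry with a product of circles, and finds for each weight a direction in which the cube is constant.
We use only the two open subsets $\A^n$ and $\P^n-0$ and the grading by total degree.
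Over the sphere spectrum, the argument is as follows.
\begin{itemize}
\item[(a)] The value on $(\P^n-0,\P^{n-1})$ is the part of degree $\leq 0$ of the value on $\A^n-0$. This is just the definition of the replete bar construction of $\N$.
\item[(b)] The values on $\A^n$ and $\A^n-0$ agree in degrees $>0$. This follows from the case $n=1$ by taking a smash power.
\end{itemize}
By Mayer--Vietoris, the value on $(\P^n,\P^{n-1})$ is the part of degree $\leq 0$ of the value on $\A^n$, which is the sphere spectrum.

\medskip

The same idea proves the two applications \cite[Theorems 1.1, 1.2]{Par}.
Park deduces them from Theorem \ref{intro.1} through the blow-up and purity theorems for logarithmic motives \cite[Theorems 7.3.3, 7.5.4]{logDM}, which we do not need.

\begin{thm}[Theorem \ref{gysin}]
\label{intro.2}
Let $S$ be a noetherian separated scheme, let $Z\to X$ be a closed immersion of smooth separated $S$-schemes of finite type, and let $E\subset \Blow_Z X$ be the exceptional divisor.
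Then $\THR$ takes the blow-up square to a cartesian square, and there is a natural fiber sequence
\[
\THR(\Th(\Normal_Z X))\to \THR(X)\to \THR(\Blow_Z X,E).
\]
If $S$ is finite dimensional, so that $\TCR$ is defined, then the same holds for $\TCR$.
\end{thm}

To pass from monoids to log schemes, one has to compare $\THR$ of a chart with $\THR$ of its log structure.
We do this by dividing the dihedral nerves by the free action of the units, which replaces the equivariant exactifications of \cite[\S\S 2, 4]{Par}.
The argument brings out a hypothesis on the involution of the chart.
Without it, the comparison \cite[Theorem 4.6]{Par}, on which the original proof relies, is false; see Example \ref{counter}.
The hypothesis holds for charts with trivial involution.
In general it can be arranged along one fiber of $X\times\P^n\to X$, and this suffices by proper base change.

\medskip

Several ideas come from earlier work.
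The case $n=1$ of (b) is known, see \cite[Propositions 3.20, 3.21]{Rog} and \cite[\S 4.2]{HP}; we include a direct proof.
Viewing a replete bar construction as the nonnegative part of a cyclic bar construction underlies the localization sequences of Rognes, Sagave, and Schlichtkrull \cite{RSS}, who also proved logification invariance for $\THH$ \cite[Theorem 4.24]{RSS}.
The passage to general $n$ in (b) imitates the classical \v{C}ech computation of the cohomology of projective space \cite{Ser}.
The Gysin map is constructed by deformation to the normal cone as in \cite{logDM} and \cite{Par}.
For $\THH$, the blow-up square is due to Blumberg and Mandell \cite{BM}.

\subsection*{Organization of the article}

From \cite{Par} we take only definitions.
Apart from standard sheaf theory, the proof of the equivalence of $\Ztwo$-spectra in Theorem \ref{intro.1} uses the following results:
\begin{itemize}
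\item[(1)] The description of $\THR$ of spherical monoid rings \cite{DMPR}.
\item[(2)] \'Etale base change for $\THR$ of rings \cite{HP}.
\item[(3)] Kato's construction of charts \cite{Kat}.
\item[(4)] Proper base change in \'etale cohomology.
\end{itemize}
The last two are unnecessary if the involution on $X$ is trivial.
In \S\ref{bar}, we prove (a) and (b).
We compare charts with log structures for rings in \S\ref{rings} and for schemes in \S\ref{schemes}.
In \S\ref{cyc}, we reconcile the sheafifications used in \cite{Par}.
We prove the two theorems in \S\ref{inv}.

\section{Dihedral bar constructions and total degree}
\label{bar}

This section contains the whole computation.
Monoids are commutative and integral.
Involutions are denoted by $w$, and fixed points of sets and spaces by $(-)^w$.
For a $\Ztwo$-space $K$, we write $\Sphere[K]:=\Sigma^\infty K_+$.

The dihedral nerve $\Ndi P$ of a monoid $P$ with involution is its cyclic nerve, with $q$-simplices $P^{q+1}$, together with the involutions $(x_0,\ldots,x_q)\mapsto (wx_0,wx_q,\ldots,wx_1)$.
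The \emph{weight} of a simplex is $x_0+\cdots+x_q$.
The replete nerve $\Ndrep P\subset \Ndi P^\gp$ consists of the simplices whose weight lies in $P$ \cite[Definition 2.9]{Par}.
The realizations $\Bdi P$ and $\Bdrep P$ are $\Ztwo$-spaces.
Both constructions preserve finite products, and they agree on groups.

By Segal's subdivision, $(\Bdi P)^w$ is the two-sided bar construction with $q$-simplices
\begin{equation}
\label{fixed}
(a,x_1,\ldots,x_q,b)\in P^w\times P^q\times P^w,
\end{equation}
where $x\in P$ acts on $P^w$ by adding $x+wx$.
The weight of \eqref{fixed} is $a+b+\sum_j (x_j+wx_j)$.
In the rest of this section, monoids have the trivial involution.

\begin{lem}
\label{one}
The map $\Bdi \N\to \Bdi \Z$ is a $\Ztwo$-weak equivalence in every weight $d>0$.
\end{lem}
\begin{proof}
Forgetting $x_0$ identifies the weight $d$ part of $\Ndi\Z$ with the nerve of the group $\Z$.
Its universal cover is contractible and has $q$-simplices $(a_0,\ldots,a_q)\in \Z^{q+1}$, where $x_j=a_j-a_{j-1}$.
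The preimage of $\Ndi \N$ is given by $a_0\leq \cdots\leq a_q\leq a_0+d$, so it is the simplicial complex of subsets of $\Z$ of diameter $\leq d$.
Its full subcomplex on an interval $[r,s+1]$ is obtained from that on $[r,s]$ by gluing a simplex along a nonempty face.
Hence the preimage is contractible too, which proves the claim on underlying spaces.

By \eqref{fixed}, the map on fixed points is the nerve of a functor.
The target is the groupoid on the set $\Z$ with one arrow $a\to a'$ whenever $a'-a$ is even.
The source is the subcategory on $\{0,\ldots,d\}$ of the arrows with $a\leq a'$.
Since $d>0$, each of them has one contractible component for each parity.
\end{proof}

For a homomorphism of monoids $Q\to C$, we set
\[
T(C,Q):=\Sphere[\Bdi C]\wedge_{\Sphere[\Bdi Q]}\Sphere[\Bdrep Q],
\qquad
T(C):=\Sphere[\Bdi C].
\]
The functor $T$ takes products of pairs to smash products, and $T(C,Q)\simeq T(C)$ if $Q$ is a group.
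A homomorphism $C\to \Z$, applied to weights, gives a natural grading $T(C,Q)=\bigoplus_{d\in \Z}T(C,Q)_d$ compatible with smash products.
Finite limits of graded $\Ztwo$-spectra are computed degreewise.

\begin{const}
\label{charts}
Let $n\geq 1$, and grade $\Z^n$ by $|m|:=m_1+\cdots+m_n$.
For $I\subset\{1,\ldots,n\}$, we set
\[
C_I:=\{m\in \Z^n: m_j\geq 0\text{ for }j\notin I\},
\qquad
Q_I:=\Z^I\subset C_I.
\]
The superscripts $+$, $0$, and $-$ denote the submonoids where $|m|\geq 0$, $|m|=0$, and $|m|\leq 0$.
For nonempty $I$, the log schemes $\Spec(\Z[C],Q)$ attached to the pairs
\[
(C_I,Q_I),\qquad (C_I^-,Q_I^-),\qquad (C_I^+,Q_I^+)
\]
are the intersections of members of the standard open covers of
\[
\A^n-0,\qquad (\P^n-0,\P^{n-1}),\qquad (\Blow_0\A^n,E)
\]
respectively.
We define $T$ of each of these three log schemes as the limit over nonempty $I$ of $T$ of the corresponding pairs.
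We also set $T(\A^n):=T(\N^n)$ and
\[
T(\P^n,\P^{n-1}):=T(\A^n)\times_{T(\A^n-0)}T(\P^n-0,\P^{n-1}).
\]
\end{const}

\begin{prop}
\label{core}
\begin{enumerate}
\item The maps to $T(\A^n-0)$ induce equivalences
\[
T(\P^n-0,\P^{n-1})\simeq T(\A^n-0)_{\leq 0},
\qquad
T(\Blow_0\A^n,E)\simeq T(\A^n-0)_{\geq 0}.
\]
\item The map $T(\A^n)\to T(\A^n-0)$ is an equivalence in positive degrees.
\item The unit $\Sphere\to T(\P^n,\P^{n-1})$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We can check this for each $I$.
Splitting off a basis vector $e_i$ with $i\in I$, we write $(C_I^{\pm},Q_I^{\pm})\to (C_I,Q_I)$ as the product of $(C_I^0,Q_I^0)$, which lies in degree $0$, with $(\pm\N,\pm\N)\to (\Z,\Z)$.
By definition, $\Bdrep(\pm \N)$ is the part of $\Bdi \Z$ with weights in $\pm\N$.

(2) The cube $I\mapsto T(C_I)$ is the smash product of $n$ copies of the arrow $T(\N)\to T(\Z)$.
Hence the fiber of our map is $\fib(T(\N)\to T(\Z))^{\wedge n}$, which lies in degrees $\leq 0$ by Lemma \ref{one}.

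(3) By (1) and (2), the pullback vanishes in positive degrees and agrees with $T(\A^n)$ in the other degrees.
Finally, $T(\N^n)_{\leq 0}=\Sphere$.
\end{proof}

\section{THR of log rings and logification}
\label{rings}

In this section, we give a criterion for $\THR$ of a log ring to be unchanged by logification.
We use the underlying spectrum functor $i^*$ and the geometric fixed point functor $\Phi^{\Ztwo}$.
They are symmetric monoidal, preserve colimits, and are jointly conservative, and we have $\Phi^{\Ztwo}\Sphere[K]\simeq \Sphere[K^w]$.

For a normed $\Ztwo$-ring spectrum $R$, one has $\THR(R):=R\wedge_{N^{\Ztwo}i^*R}R$.
This functor preserves colimits of normed ring spectra, and $\THR(\Sphere[P])\simeq \Sphere[\Bdi P]$ by \cite[Proposition 5.9]{DMPR}.
A log ring $(A,P)$ with involution is a commutative ring $A$ with involution and an equivariant homomorphism of monoids $P\to (A,\cdot)$.
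Following \cite[Definition 3.1]{Par}, we set
\[
\THR(A,P):=\THR(\EM A)\wedge_{\Sphere[\Bdi P]}\Sphere[\Bdrep P].
\]
This commutes with filtered colimits, and its underlying spectrum is Rognes' $\THH(A,P)$.
Since $\EM(A[C])\simeq \EM A\wedge \Sphere[C]$ and the bar constructions preserve products, we have
\begin{equation}
\label{kunneth}
\THR(A[C],P\oplus Q)\simeq \THR(A,P)\wedge T(C,Q).
\end{equation}
For $R:=A^w$ and an \'etale $R$-algebra $R'$, we have
\begin{equation}
\label{etale}
\THR(A\otimes_R R',P)\simeq \THR(A,P)\wedge_{\EM R}\EM R'.
\end{equation}
This is \cite[Theorem 3.2.3]{HP} if $P=0$, and the general case follows by base change along $\Sphere[\Bdi P]\to\Sphere[\Bdrep P]$.
As $R'$ varies, the underlying and fixed point spectra of \eqref{etale} are thus quasi-coherent complexes.
Hence \eqref{etale} defines an \'etale hypersheaf $\THR(-,P)$ on $\Spec R$.

\begin{df}
The logification of $(A,P)$ is $P^a:=P\oplus_F A^*$, where $F\subset P$ is the preimage of $A^*$.
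We call $(A,P)$ \emph{good} if $(P^\gp)^w$ and $((P^a)^\gp)^w$ have the same image in $(P^a)^\gp/A^*$.
This is automatic if the involution on $P$ is trivial.
\end{df}

\begin{prop}
\label{logif}
The map $\THR(A,P)\to \THR(A,P^a)$ is an equivalence on underlying spectra.
It is an equivalence of $\Ztwo$-spectra if $(A,P)$ is good.
\end{prop}
\begin{proof}
Let $P_F$ be the localization of $P$ at $F$.
Inverting the fixed elements $f+wf$ for $f\in F$ turns $\Sphere[\Bdrep P]$ into $\Sphere[\Bdrep P_F]$ by definition.
It also turns $\Sphere[\Bdi P]\simeq \Sphere[P]\wedge_{\Sphere[P\times P]}\Sphere[P]$ into $\Sphere[\Bdi P_F]$, because $f+wf$ is the image of the fixed element $(f,f)$ of $N^{\Ztwo}i^*\Sphere[P]\simeq\Sphere[P\times P]$.
These elements are units in $A^w$, so $\THR(A,P)\simeq \THR(A,P_F)$.
We may therefore assume $F=P^*$.
With $M:=P^a$, we then have $P/P^*\cong M/M^*$; call this monoid $\overline{P}$.

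It suffices to show that
\begin{equation}
\label{units}
\Sphere[\mathrm{B}P]\wedge_{\Sphere[\Bdi P^*]}\Sphere[\Bdi M^*]\to \Sphere[\mathrm{B}M]
\end{equation}
is an equivalence for $\mathrm{B}=\Bdi$ and $\mathrm{B}=\Bdrep$, since the two cases together give $\Sphere[\Bdi M]\wedge_{\Sphere[\Bdi P]}\Sphere[\Bdrep P]\simeq \Sphere[\Bdrep M]$.
After applying $i^*$ or $\Phi^{\Ztwo}$, the map \eqref{units} comes from a map $K\times_H H'\to K'$, where the simplicial groups $H$ and $H'$ act degreewise freely on the simplicial sets $K$ and $K'$.
By freeness, the balanced product is a homotopy balanced product, and the map is an isomorphism as soon as $K/H\to K'/H'$ is one.

For $i^*$, both orbit sets consist of the tuples in $(\overline{P}^{\gp})^{q+1}$ whose entries (for $\Bdi$) or whose weight (for $\Bdrep$) lie in $\overline{P}$.
For $\Phi^{\Ztwo}$, \eqref{fixed} shows that they are cut out by the same conditions in $\Lambda\times (\overline{P}^{\gp})^q\times \Lambda$, where $\Lambda\subset \overline{P}^{\gp}$ is the image of $(P^\gp)^w$, respectively of $(M^\gp)^w$.
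These two images agree if $(A,P)$ is good.
\end{proof}

\begin{lem}
\label{flat}
Let $(A,M)$ be a log ring with involution such that $M=M^a$.
Let $R:=A^w\to R'$ be flat, and assume that $A\to B:=A\otimes_R R'$ is a local homomorphism of local rings.
Then $(B,M)$ is good.
\end{lem}
\begin{proof}
We write monoids multiplicatively.
The logification of $(B,M)$ is $N:=M\oplus_{A^*}B^*$, and $N^\gp/B^*\cong M^\gp/A^*$.
Suppose that $mb$ is fixed, where $m\in M^\gp$ and $b\in B^*$.
Then $w(m)=um$ for some $u\in A^*$, and $u\,w(b)=b$.
Let $K$ be the kernel of the $R$-linear endomorphism $a\mapsto u\,w(a)-a$ of $A$.
By flatness, $K\otimes_R R'$ contains the unit $b$, so $K$ is not contained in the maximal ideal of $A$.
For a unit $a\in K$, the element $ma\in M^\gp$ is fixed and congruent to $mb$.
\end{proof}

The next example is not used in the proofs. It shows why goodness has to be tracked.

\begin{exm}
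\label{counter}
Let $P:=\{(a,b)\in \Z^2:a+b\geq 0\}$ with $w(a,b):=(b,a)$, let $A:=\Z[t]$ with the trivial involution, and send $(a,b)$ to $t^{a+b}$.
The sum $P\to \N$ induces an isomorphism $\Spec(A,\N)\cong\Spec(A,P)$ of log schemes with involutions.

The map $1+w\colon P\to P^w$ is isomorphic to the projection $\N\times \Z\to \N$.
By \eqref{fixed}, $(\Bdi P)^w\to(\Bdrep P)^w$ is therefore an equivalence, both sides being $\N\times S^1$.
Hence $\THR(A)\to \THR(A,P)$ is an equivalence on geometric fixed points.
On the other hand, by \eqref{kunneth} and Lemma \ref{one}, the cofiber of $\THR(A)\to \THR(A,\N)$ comes from weight $0$.
There $(\Bdi\N)^w$ is a point and $(\Bdrep\N)^w$ has two contractible components, so the cofiber has geometric fixed points $\Phi^{\Ztwo}\THR(\Z)\neq 0$.
Thus $\THR(A,P)\to\THR(A,\N)$ is not an equivalence, contrary to \cite[Theorem 4.6]{Par}.
\end{exm}

\section{THR of log schemes and charts}
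\label{schemes}

We now apply Proposition \ref{logif} to stalks.
Let $Y$ be a separated fine log scheme with involution.
On its small isovariant \'etale site, we have the presheaf
\[
\cF_Y(U):=\THR(\Gamma(U,\cO_U),\Gamma(U,\cM_U)).
\]
Let $\cT_Y$ be the associated hypersheaf, and set $\THR(Y):=\cT_Y(Y)$.
This is \cite[Definition 4.5]{Par}, with the convention, implicit there, that equivalences of sheaves are detected on stalks.
For finite dimensional noetherian $Y$, ordinary sheafification gives the same result by Proposition \ref{nis}.

We can cover $Y$ by affine schemes with involutions.
If a point is fixed by $w$, use $U\cap wU$ for an affine neighborhood $U$.
Otherwise use $U\amalg wU$, with $U$ disjoint from the fixed subscheme.
This is even an equivariant Nisnevich cover.
If $Y$ is covered by $w$-stable affine open subschemes, then its site is the \'etale site of the quotient scheme $Y/w$ \cite[Proposition 3.1.4]{HP}.

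At a geometric point $y$ of $Y/w$, the stalk of $\cT_Y$ is $\THR(A_y,M_y)$, where $(A_y,M_y)$ is the stalk of $(\cO,\cM)$.
The ring $A_y$ is integral over the strictly henselian ring $A_y^w$, and $w$ permutes its maximal ideals transitively.
So there are two cases.
Either $A_y$ is local, with residue field purely inseparable over that of $A_y^w$, and we call $y$ \emph{fixed}.
Or $(A_y,M_y)$ is a product of two local log rings exchanged by $w$, and we call $y$ \emph{free}.
In both cases the local factors are \'etale stalks of $(\cO_Y,\cM_Y)$.

\begin{df}
A \emph{chart at $y$} is an equivariant homomorphism $P\to M_y$ that exhibits each local factor of $(A_y,M_y)$ as the logification of $P$.
It is \emph{good} if $y$ is free or $(A_y,P)$ is good.
\end{df}

\begin{lem}
\label{stalk}
For a chart $P$ at $y$, the map $\THR(A_y,P)\to \THR(A_y,M_y)$ is an equivalence on underlying spectra.
It is an equivalence if the chart is good.
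\end{lem}
\begin{proof}
If $y$ is fixed, this is Proposition \ref{logif}.
If $y$ is free, then $1\in A_y^w$ is a transfer, so both sides have trivial geometric fixed points.
The underlying map is the product of the maps $\THH(A_k,P)\to \THH(A_k,M_y)$ over the two local factors $(A_k,M_k)$.
Both $P$ and $M_y$ have logification $M_k$ over $A_k$, so Proposition \ref{logif} applies again.
\end{proof}

\begin{cor}
\label{affine}
If $P$ is fine and has the trivial involution, then the map $\THR(A,P)\to \THR(\Spec(A,P))$ is an equivalence.
\end{cor}
\begin{proof}
The map of hypersheaves $\THR(-,P)\to \cT_{\Spec(A,P)}$ is an equivalence on stalks.
\end{proof}

\begin{lem}
\label{exist}
Some neighborhood of $y$ has an equivariant fine chart that is good at $y$.
\end{lem}
\begin{proof}
If $y$ is free, it has a neighborhood $U\amalg wU$ such that $U$ has a chart.
Transport this chart to $wU$, and give it the trivial involution.

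Suppose that $y$ is fixed.
The group $M_y^\gp/A_y^*$ is finitely generated.
Hence there is a finitely generated $w$-stable subgroup $L\subset M_y^\gp$ that maps onto it and such that $L^w$ has the same image in it as $(M_y^\gp)^w$.
By \cite[Lemma 2.10]{Kat}, the surjectivity implies that $P:=L\cap M_y$ extends to a fine chart on a neighborhood of $y$.
As $P$ is finitely generated, the chart is equivariant on a smaller neighborhood.
It is good at $y$ since $P^\gp=L$.
\end{proof}

\section{Real cyclotomic structures}
\label{cyc}

This section only serves to match the conventions of \cite{Par}, where the real cyclotomic structure is globalized with the equivariant Nisnevich topology.

\begin{prop}
\label{nis}
Let $Y$ be a finite dimensional noetherian separated fine log scheme with involution.
Then $\cT_Y$ is the isovariant \'etale sheafification of $\cF_Y$.
If the underlying log scheme has charts Nisnevich locally, for example if its log structure is Zariski, then $\cT_Y$ is also the equivariant Nisnevich sheafification of $\cF_Y$.
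\end{prop}
\begin{proof}
The first claim is local, so it follows from the second by Lemma \ref{exist}.
For the second, we may assume that the underlying scheme is $\Spec A$.
We then have to compare the Nisnevich and \'etale topologies of $R:=A^w$.

Let $R^h$ be the henselization of an \'etale $R$-algebra at a prime, and let $(A^h,M^h)$ be the corresponding stalk of $(\cO,\cM)$.
Let $R^{sh}$ be a strict henselization, with Galois group $\Gamma$ and geometric point $y$.
By assumption $M^h$ is a chart at $y$, and it is good by Lemma \ref{flat}.
Lemma \ref{stalk} and \eqref{etale} give
\[
\pi\THR(A_y,M_y)\cong \pi\THR(A^h,M^h)\otimes_{R^h}R^{sh},
\]
where $\pi$ is any homotopy group of the underlying or the fixed point spectrum.
By Galois descent, the $\Gamma$-cohomology of this module is $\pi\THR(A^h,M^h)$, concentrated in degree $0$.
Hence the Nisnevich and \'etale sheaves associated with $\pi\cF_Y$ have the same cohomology on every affine \'etale $R$-scheme.
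This cohomology vanishes above $\dim R$, and Nisnevich sheaves on $\Spec R$ are hypercomplete, see \cite[Theorem 1.7]{CM} and the paragraph following it.
By \cite[Proposition 2.10]{CM}, such a uniform bound makes a hypersheaf the limit of its Postnikov tower.
The two Postnikov towers agree, so their limits do.
\end{proof}

For finite dimensional noetherian $Y$, Park lifts $\cF_Y$ to real cyclotomic spectra and takes the equivariant Nisnevich sheafification \cite[Definitions 5.4, 5.11]{Par}.
The forgetful functor to $\Ztwo$-spectra is conservative and exact and preserves colimits \cite[Remark 4.3]{QS}.
It commutes with this sheafification because the Nisnevich sheaf condition involves only finite limits.
So under the chart hypothesis of Proposition \ref{nis}, we obtain a real cyclotomic structure on $\THR(Y)$, and $\TCR(Y)$ is obtained from it by an exact functor.

\begin{rmk}
The chart hypothesis is not stated in \cite{Par}, but the assertion made there that this construction refines $\THR(Y)$ fails without it.
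Let $Y$ be the form of the rank two log point over $\Q$ whose generators are exchanged by $\mathrm{Gal}(\Q(i)/\Q)$, with the trivial involution.
Then $\Gamma(Y,\cM_Y)\cong \Q^*\times \N$.
The underlying $\pi_1$, which is the module of logarithmic differentials, has dimension $1$ for the Nisnevich sheafification and dimension $2$ for $\THR(Y)$.
The hypothesis concerns only the construction of the structure: Theorem \ref{main} applies to any functorial real cyclotomic refinement of $\THR$.
\end{rmk}

\section{Invariance, blow-ups, and Gysin sequences}
\label{inv}

It remains to transport Proposition \ref{core} to log schemes.
The involution on $(\P^n,\P^{n-1})$ is always trivial.

\begin{thm}
\label{main}
For every separated fine log scheme $X$ with involution and every $n\geq 1$, the map
\[
\THR(X)\to \THR(X\times (\P^n,\P^{n-1}))
\]
is an equivalence of $\Ztwo$-spectra.
It is an equivalence of real cyclotomic spectra whenever these structures are defined.
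\end{thm}
\begin{proof}
The second claim follows from the first by conservativity.
The first is local on $X$.
If $X=\Spec(A,P)$ and the involution on $P$ is trivial, then Corollary \ref{affine}, \eqref{kunneth}, and Zariski descent identify the target with $\THR(A,P)\wedge T(\P^n,\P^{n-1})$, and Proposition \ref{core}(3) finishes the proof.

In general, we may assume that the underlying scheme of $X$ is $\Spec A$.
We set $R:=A^w$ and $Y:=X\times(\P^n,\P^{n-1})$, and let $p\colon Y/w=\P^n_R\to \Spec R$ be the projection.
It suffices to show that $\cT_X\to p_*\cT_Y$ is an equivalence at each geometric point $x$.
By Lemma \ref{exist}, we may assume that $X$ has an equivariant chart $P$ that is good at $x$.
Let $\cN$ be the log structure of $\Spec A\times(\P^n,\P^{n-1})$, and let $\cT'$ be the hypersheaf on $\P^n_R$ associated with $U\mapsto \THR(\cO(U),P\oplus \cN(U))$.
We have a commutative square
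\[
\begin{tikzcd}
\THR(-,P)\ar[r]\ar[d]& p_*\cT'\ar[d]\\
\cT_X\ar[r]& p_*\cT_Y.
\end{tikzcd}
\]
The left map is an equivalence at $x$ by Lemma \ref{stalk}.

\emph{The upper map is an equivalence.}
Consider a standard affine open subscheme of $\P^n$, with its pair $(C,Q)$ from Construction \ref{charts}.
The chart $Q$ of $\cN$ is good everywhere, since its involution is trivial.
Lemma \ref{stalk} and base change along $\Sphere[\Bdi P]\to \Sphere[\Bdrep P]$ show that $\THR(-,P\oplus Q)\to \cT'$ is an equivalence over this open subscheme.
By \eqref{kunneth}, Zariski descent, and Proposition \ref{core}(3),
\[
\cT'(\P^n_R)\simeq \THR(A,P)\wedge T(\P^n,\P^{n-1})\simeq \THR(A,P).
\]
The same holds over every \'etale $R$-algebra.

\emph{The right map is an equivalence at $x$.}
Let $\cC$ be the cofiber of $\cT'\to \cT_Y$.
Locally, this map compares $Y$ with its chart $P\oplus Q$, so $i^*\cC\simeq 0$ by Lemma \ref{stalk}.
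We claim that $P\oplus Q$ is good at every point $y$ over $x$.
If $x$ is free, so is $y$.
Otherwise $y$ is fixed, and
\[
M_y\cong (M_x\oplus_{A_x^*}A_y^*)\oplus \N^e
\]
with $e\in\{0,1\}$, where the last summand comes from $Q$.
Since $p$ is flat and $P$ is good at $x$, Lemma \ref{flat} proves the claim.
Hence the stalks of $\cC$ vanish along the fiber over $x$.

Since $\cC$ is a module over the $\Ztwo$-spectrum $\EM \Z$, its fixed points $\cD:=\cC^{\Ztwo}$ form a complex of abelian \'etale sheaves.
On the homotopy groups of its sections, multiplication by $2$ is the restriction followed by the transfer, which is zero as $i^*\cC\simeq 0$.
Proper base change states that $(Rp_*\cK)_x\simeq R\Gamma(\P^n_x,\cK|_{\P^n_x})$ for every complex $\cK$ of \'etale sheaves of $\mathbb{F}_2$-modules \cite[Expos\'e XII, Th\'eor\`eme 5.1]{SGA4}.
Unbounded complexes are allowed because $Rp_*$ has finite cohomological dimension on torsion sheaves, see \cite{Stacks}.
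Taking $\cK:=\cD\otimes^{L}_{\Z}\mathbb{F}_2$, we find that $2$ acts invertibly on $(p_*\cD)_x$.
It also kills the homotopy groups, so $(p_*\cD)_x\simeq 0$, and hence $(p_*\cC)_x\simeq 0$.
\end{proof}

From now on, all involutions are trivial.
Let $Z\to X$ be a closed immersion of smooth separated schemes of finite type over a noetherian separated scheme $S$.
We write $\square:=(\P^1,\infty)$ and form the deformation space
\[
D:=\Blow_{Z\times 0}(X\times \square)-\Blow_{Z\times 0}(X\times 0).
\]
It contains $Z\times\square$, and the fibers of the pair $(D,Z\times \square)$ over $1$ and $0$ are $(X,Z)$ and $(\Normal_Z X,Z)$.
For each of these three pairs $(Y,W)$, we set
\[
G(Y,W):=\fib(\THR(Y)\to \THR(\Blow_W Y,E)),
\]
where the exceptional divisor $E$ is added to the boundary.
By definition, $\THR(\Th(\Normal_Z X))$ is $G(\Normal_Z X,Z)$.

\begin{thm}
\label{gysin}
\begin{enumerate}
\item The following square is cartesian:
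\[
\begin{tikzcd}
\THR(X)\ar[r]\ar[d]& \THR(Z)\ar[d]\\
\THR(\Blow_Z X)\ar[r]& \THR(E).
\end{tikzcd}
\]
\item The restrictions $G(X,Z)\leftarrow G(D,Z\times\square)\to G(\Normal_Z X,Z)$ are equivalences.
Hence there is a natural fiber sequence
\[
\THR(\Th(\Normal_Z X))\to \THR(X)\to \THR(\Blow_Z X,E).
\]
\end{enumerate}
If $S$ is finite dimensional, then the same holds for $\TCR$.
\end{thm}
\begin{proof}
The claim for $\TCR$ follows from the others by \S\ref{cyc}.
Both (1) and (2) are Zariski local on $X$ and trivial over $X-Z$.
All the log schemes involved are quasi-compact and separated over $X$, have Zariski charts, and commute with \'etale base change on $X$.
By Corollary \ref{affine} and a finite affine cover, their $\THR$ satisfies the base change formula \eqref{etale} along \'etale maps between affine $X$.
Locally, $Z$ is the preimage of the zero section under an \'etale map $X\to \A^n_A$ for some ring $A$.
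So we may assume that $X=\A^n_A$, with coordinates $t_1,\ldots,t_n$, and that $Z$ is the zero section.
If $n=0$, then (1) is trivial and (2) is Theorem \ref{main} for $\square$.
Assume $n\geq 1$.

(1) By \eqref{kunneth}, the projections $X\to Z$ and $\Blow_Z X\to E$ induce the smash product of $\THR(A)$ with the square
\[
\begin{tikzcd}
\Sphere\ar[r]\ar[d]& T(\A^n)\ar[d]\\
\lim_{I\neq\emptyset} T(C_I^0)\ar[r]& \lim_{I\neq\emptyset} T(C_I^+).
\end{tikzcd}
\]
Recall that $C_I^+\cong C_I^0\times \N$ and $C_I\cong C_I^0\times\Z$.
In degrees $\leq 0$, the horizontal maps are equivalences.
In positive degrees, the left terms vanish, and both right terms agree with $T(\A^n-0)$ by Lemma \ref{one} and Proposition \ref{core}(2).
So this square is cartesian.
Pasting it with the square in (1) gives a square whose horizontal maps are identities.
By stability, (1) follows.

(2) By Proposition \ref{core}(1),(2), the spectrum $K:=\fib(T(\A^n)\to T(\Blow_0\A^n,E))$ is concentrated in degree $0$.
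Let $s$ be the coordinate on $\square$.
The space $D$ is glued from $\A^1\times \A^n_A$, with coordinates $s$ and $y_j:=t_j/s$, and $(\square-0)\times \A^n_A$, with coordinates $s^{-1}$ and $t_j$.
The change of coordinates preserves the monoids $\Z\times\N^n$, $\Z\times C_I^+$, and $\Z\times Q_I^+$ that describe the overlap and its blow-up.
Hence
\[
G(D,Z\times\square)\simeq \THR(A)\wedge (K_1\times_{K_{12}}K_2),
\]
where $K_1$, $K_2$, and $K_{12}$ are the analogues of $K$ for the two pieces and the overlap.

Give $s$ degree $1$ and $t_j$ degree $0$, so that $y_j$ has degree $-1$.
In the coordinates $y_j$, the map $K_1\to K_{12}$ is $T(\N)\wedge K\to T(\Z)\wedge K$ with $K$ in degree $0$.
By Lemma \ref{one}, it is an equivalence in positive degrees.
In the coordinates $t_j$, the map $K_2\to K_{12}$ is $T(-\N,-\N)\wedge K\to T(\Z)\wedge K$, the inclusion of the part of degree $\leq 0$.
As in Proposition \ref{core}(3), the pullback is $(K_1)_{\leq 0}=K$.
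This identifies $G(D,Z\times\square)$ with the summand of $G(\A^1\times\A^n_A,\A^1\times Z)$ pulled back along $(y_1,\ldots,y_n)\colon \A^1\times\A^n_A\to \A^n_A$.
The fibers over $s=0$ and $s=1$ map isomorphically to $\A^n_A$, so both restrictions are equivalences.
\end{proof}

\end{document}
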